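\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\tensor}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[On Koszul Nichols Algebras]
{On Koszul Nichols Algebras in the Category of Yetter-Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Yetter-Drinfeld module $V$ over a finite group generates a Nichols
algebra $\B(V)$, the braided analogue of a symmetric algebra. If the braiding of
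$V$ is an involution then $\B(V)$ is Koszul. We prove the converse, with no
assumption on the group or on the growth of $\B(V)$. So the Chevalley-Eilenberg
complex of $V$ is a resolution precisely when Pareigis' binary bracket is
defined on all of $V\tensor V$. Furthermore the normalized Hurwitz covers of the
symmetric products of $\C$, for a union of conjugacy classes, are all rationally
smooth only if the elements of these classes commute.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Lie algebras rests on the fact that a symmetric algebra is
Koszul. This makes the Chevalley-Eilenberg complex a resolution, and it explains
why one binary bracket and one Jacobi identity suffice for the
Poincar\'e-Birkhoff-Witt theorem \cite{BG}.

In a category of Yetter-Drinfeld modules the symmetric algebra of $V$ is
replaced by the Nichols algebra $\B(V)$. Pareigis \cite{P} found that the
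primitive elements of a Hopf algebra in such a category carry partially defined
$n$-ary brackets, and Westerland \cite{W} has organized all operations on
primitive elements into an operad. The binary bracket $[z]=z-\tau(z)$ is defined
where $\tau^2(z)=z$. Its values in the tensor algebra are the quadratic
relations of $\B(V)$. Thus $\B(V)$ is Koszul if this bracket accounts for all
relations and for all higher syzygies. One would like to know whether this can
happen when the bracket is only partially defined.

So far there have been answers for particular families. Nichols algebras of
involutive braidings, and of Hecke braidings with generic parameter, are Koszul
\cite{G,AS}. Roos \cite{R} showed that the Fomin-Kirillov algebras on at least
three letters are not. Hence, as noted in \cite{A}, a quadratic Nichols algebra
need not be Koszul. Berenstein and Zwicknagl \cite{BZ} treated the braided
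symmetric algebras of simple $U_q(sl_2)$-modules. We know of no earlier result
covering all Yetter-Drinfeld modules over finite groups.

We settle the question in this setting: {\em $\B(V)$ is Koszul if and only if
$\tau^2=\id$ on $V\tensor V$} (Theorem \ref{main}). The Hecke examples show that
this fails over general Hopf algebras. We do not decide the harder question of
which Nichols algebras are quadratic or finitely presented.

The proof starts from the theorem of Kapranov and Schechtman \cite{KS} that
identifies the homology of $\B(V)$ with intersection cohomology. For a Koszul
algebra it leads to a nonlinear equation for the character series of the Koszul
dual. This equation forces all zeros of the series to be roots of unity.
Expanding it at infinity then shows that a suitable specialization is a power
of $1-t$. The Euler characteristic computation is in the spirit of Getzler's
\cite{Ge} for moduli spaces of genus zero. The operators occurring in it come
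from the familiar action of $SL_2(\Z)$ on commuting pairs \cite{DPR}, and are
of the kind that appear with generalized Frobenius-Schur indicators \cite{NS}.

\section{Braid Invariants}

We work over $\C$. Let $G$ be a finite group. A Yetter-Drinfeld module is a
finite-dimensional $G$-module $X=\bigoplus_g X_g$ with $hX_g=X_{hgh^{-1}}$. The
braiding and the twist are
$$\tau(x\tensor y)=gy\tensor x,\qquad \theta(x)=gx\qquad (x\in X_g).$$
They are unitary for a $G$-invariant scalar product in which the $X_g$ are
orthogonal. We have $\theta_{X\tensor Y}=\tau^2(\theta_X\tensor\theta_Y)$. So the
full twist of the braid group $B_n$ acts on $V^n:=V^{\tensor n}$ by
$\theta_{V^n}(\theta_V^{-1})^{\tensor n}$.

The Nichols algebra $\B(V)$ is the quotient of $T(V)$ by the kernels of the
symmetrizers $\sum_{\sigma\in S_n}\tau_\sigma$, where $\tau_\sigma$ is the
positive reduced lift of $\sigma$. It is {\em Koszul} if
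$\Tor_{i,n}^{\B(V)}(\C,\C)=0$ for all $i\neq n$, where $n$ is the internal
degree.

\begin{lma}\label{retract}
Let $V=W\oplus W'$ with $G$-graded subspaces that are stable under all $g$ with
$W_g\neq0$. If $\B(V)$ is Koszul then so is $\B(W)$.
\end{lma}

\begin{proof}
Both $W^n$ and the sum of the tensor products having a factor $W'$ are stable
under $B_n$. So $\B(W)$ is a graded algebra retract of $\B(V)$, and its $\Tor$
is a direct summand of that of $\B(V)$.
\end{proof}

{\em From now on until Theorem \ref{main} we assume that $\B(V)$ is Koszul.}

Let $x\in V_g$ be an eigenvector of $g$ whose eigenvalue has order $N\geq2$.
Then $\B(\C x)=\C[x]/(x^N)$, so $N=2$ by Lemma \ref{retract}. Hence
$\theta_V^2=\id$. After replacing $G$ by $G\times\Z/2$ we may assume that a
central element $a\in G$ of order $2$ acts on $V$ as $\theta_V$. Let $M$ be the
exponent of $G$. It is even.

Let $L_n$ be the space $V^n$ on which the generators of $B_n$ act by $-\tau_i$,
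and let
$$\Lambda_n:=L_n^{B_n}=\bigcap_i\Ker(1+\tau_i).$$
The full twist has even length and acts trivially on $\Lambda_n$. Thus
\begin{equation}\label{twist}
\theta=a\quad\mbox{on }\Lambda_n.
\end{equation}
By unitarity the invariants map isomorphically onto the coinvariants. So we may
identify $\Lambda=\bigoplus\Lambda_n$ with the algebra
$T(V)/(\operatorname{Im}(1+\tau))$, in which
\begin{equation}\label{comm}
xu=(-1)^n(gu)x\qquad(x\in V_g,\ u\in\Lambda_n).
\end{equation}

\section{Characters of Yetter-Drinfeld Modules}

We recall some standard facts, see \cite{DPR}. Let $R$ be the space of
conjugation invariant functions on commuting pairs $(g,h)$ in $G$. It is a
commutative semisimple algebra with product
$$(uv)(g,h)=\sum_{y\in C(h)}u(y,h)\,v(y^{-1}g,h),$$
where $C(h)$ is the centralizer. The class of a module $X$ is
$[X](g,h):=\Tr(h|X_g)$. These classes span the Grothendieck ring
$R_\Z\subseteq R$. The simple modules give an orthonormal basis for
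$\langle u,v\rangle=|G|^{-1}\sum u(g,h)\overline{v(g,h)}$.

The algebra homomorphisms $R\to\C$, called characters, are
$$\omega(u)=\sum_{g\in C(h)}u(g,h)\frac{\pi(g)}{\pi(1)},$$
where $\pi$ is an irreducible character of $C(h)$ and $(h,\pi)$ is taken up to
conjugacy. They map $R_\Z$ into $\OO:=\Z[e^{2\pi i/M}]$, they are permuted by the
Galois group, and $\overline{\omega[X]}=\omega[X^*]$. The orthogonality
relations give
\begin{equation}\label{planch}
\langle u,v\rangle=\sum_\omega w_\omega\,\omega(u)\overline{\omega(v)},\qquad
w_\omega=\frac{\pi(1)^2}{|C(h)|^2}>0,\qquad\sum_\omega w_\omega=1.
\end{equation}

We study the series
$$D(t):=\sum_{n\geq0}[\Lambda_n](-t)^n\in R_\Z[[t]],\qquad
D_a(t):=\sum_{n\geq0}\Tr(a|\Lambda_n)(-t)^n\in\Z[[t]].$$
Observe that $D_a=\omega(D)$ for the character given by $h=a$ and $\pi=1$.

\begin{lma}\label{rational}
We have $D=P/Q$, where $P\in R_\Z[t]$ and $Q\in\Z[t]$ is a product of factors
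$1-\zeta t$ with roots of unity $\zeta$. The function $D_a$ has no pole in
$\C\setminus\{1\}$.
\end{lma}

\begin{proof}
Let $x_1,\ldots,x_d$ be a basis of $V$ consisting of homogeneous eigenvectors
of $a$. By (\ref{comm}) we have $x_i\Lambda=\Lambda x_i$, so the ordered
monomials in the $x_i$ span $\Lambda$. Again by (\ref{comm}), a product of $M$
elements of one $V_g$ is central, and it has trivial $G$-degree. These products
span a $G$-stable space containing all $x_i^M$. Hence $\Lambda$ is a finite
module over the commutative algebra they generate, and is noetherian. For a
commuting pair $(g,h)$ we diagonalize $h$ on this space and apply the
Hilbert-Serre theorem to the part of $\Lambda$ of $G$-degree $g$. This gives the
first claim.

Let $b$ be the automorphism of $\Lambda$ that is $-a$ on $V$. For a finitely
generated graded $\Lambda$-module $N$ with a compatible action of $b$ put
$f_N=\sum\Tr(b|N_n)t^n$. Then $D_a=f_\Lambda$. We show that $f_N$ has no pole
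except $1$, by induction on the number of $x_i$ that do not annihilate $N$. If
there are none, $N$ is finite-dimensional. Otherwise choose such an $x_i$.

If $ax_i=x_i$ then $x_i^2=0$ by (\ref{comm}). So $x_i$ annihilates the modules
$x_iN$ and $N/x_iN$, and induction applies. If $ax_i=-x_i$ then multiplication
by $x_i$ commutes with $b$. Its kernel $N'$ and cokernel $N''$ are modules
annihilated by $x_i$, and $(1-t)f_N=f_{N''}-tf_{N'}$.
\end{proof}

\section{The Rotation Identity}

Let $r\geq1$ and $j$ be coprime. Choose $k,l$ with $kr-lj\equiv1\pmod M$ and
define operators on $R$ by
$$(Au)(c,f):=u(c^rf^{-l},c^{-j}f^k),\qquad(\alpha u)(g,h):=u(g,ha).$$
Both come from permutations of the commuting pairs, so they are unitary. We have
$(A^{-1}u)(g,h)=u(g^kh^l,g^jh^r)$, and $\alpha$ is an algebra automorphism. For
$w\in R$ put
$$\Psi_{r,j}(w)\,u:=A^{-1}\big((\alpha^jw)\cdot Au\big).$$
Another choice of $k,l$ changes $A$ by a substitution $(c,f)\mapsto(cf^m,f)$,
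which commutes with multiplication by elements of $R$. So the algebra
homomorphism $\Psi_{r,j}:R\to\operatorname{End}(R)$ is well defined and depends
only on $r$ and $j$ modulo $M$.

\begin{lma}\label{trace}
Consider the origin together with $e$ regular $r$-gons centered at the origin,
of different radii. Let $\beta$ be the braid obtained by rotating this
configuration through the angle $2\pi j/r$. Attach a module $Z$ to the origin
and a module $X_i$ to each vertex of the $i$-th polygon. Then the trace of
$h\beta$ on the part of degree $g$ of the tensor product is, as a function of
$(g,h)$,
$$A^{-1}\big(u_1\cdots u_e\cdot A[Z]\big),\qquad
u_i(y,f):=[X_i](y,fy^{-j}).$$
\end{lma}

\begin{proof}
See the Appendix.
\end{proof}

If $X_i=\Lambda_n$ then $u_i=\alpha^j[\Lambda_n]$ by (\ref{twist}).

Let $Y_n$ be the $n$-th symmetric product of $\C$. We view $L_n$ as a local
system on the open set of configurations of distinct points. Let $\F_n$ be its
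intersection cohomology complex on $Y_n$, shifted so that it restricts to $L_n$
in degree $0$. We use the following result
(\cite{KS}, Theorem 3.3.3 and Corollaries 3.3.4, 3.3.5), valid for every $V$:
\begin{equation}\label{ks}
H^{n-i}(Y_n,\F_n)\cong\Tor^{\B(V)}_{i,n}(\C,\C).
\end{equation}
Since dilations contract $Y_n$ to the origin $0$, the left side is the
cohomology of the stalk at $0$. Near a point with multiplicities
$n_1,\ldots,n_m$ the complex $\F_n$ is the external product of the $\F_{n_i}$.
So $\B(V)$ is Koszul if and only if all $\F_n$ are sheaves. In that case the
stalk at such a point is $\Lambda_{n_1}\tensor\ldots\tensor\Lambda_{n_m}$.

\begin{thm}\label{rotation}
In $R[[t]]$ we have
\begin{equation}\label{rot}
tD'(t)=\sum_{r\geq1}\ \sum_{\substack{j\bmod rM\\ \gcd(j,r)=1}}
\frac1{rM}\,\Psi_{r,j}\big(\log D(t^r)\big)\,D(t).
\end{equation}
\end{thm}

\begin{proof}
Let $n\geq1$. The quotient $\mathbb P_n=(Y_n\setminus0)/\C^*$ is a weighted
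projective space of dimension $n-1$. The monodromy of $L_n$ under a full
rotation is the full twist, whose $M$-th power is trivial. So $\F_n$ is
equivariant for the $M$-fold cover of $\C^*$. Let $\overline{\F}_n$ be the sheaf
of invariants on $\mathbb P_n$. It is a sheaf of Yetter-Drinfeld modules. We
compute $\chi(\mathbb P_n,\overline{\F}_n)\in R_\Z$ in two ways.

By unitarity $L_n=\Lambda_n\oplus L'$. So $\F_n$ is the direct sum of the
constant sheaf $\Lambda_n$ and the extension $\F'$ of $L'$. The stalk of $\F'$
at $0$ vanishes. The dual of $L'$ is its complex conjugate, so by Verdier
duality the costalk vanishes too. Hence $H^*(Y_n\setminus0,\F')=0$. By the Gysin
sequence, multiplication by the Euler class is then bijective on
$H^*(\mathbb P_n,\overline{\F'})$. This space is finite-dimensional, so it is
zero. Thus $\chi(\mathbb P_n,\overline{\F}_n)=n[\Lambda_n]$, and
$$\sum_{n\geq1}\chi(\mathbb P_n,\overline{\F}_n)(-t)^n=tD'(t).$$

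Now we stratify by the number $m\geq1$ of distinct nonzero points. Let $C_m$ be
the space of $m$-element subsets of $\C^*$. Taking all multiplicities together
we get a graded local system on $C_m$ with fiber
$\Lambda\tensor\Lambda_+^{\tensor m}$, where
$\Lambda_+=\bigoplus_{n>0}\Lambda_n$ and the first factor sits at the origin.
A crossing of $\Lambda_p$ and $\Lambda_q$ acts by $(-1)^{pq}\tau$.

Let $\Phi_m\subset C_m$ be the set of configurations with product $1$. It is an
open subset of an affine space of monic polynomials, hence connected. The
ordered configurations with product $1$ form an $m!$-fold cover of $\Phi_m$.
They also form an $m$-fold cover of the space of ordered configurations of
$m-1$ points in $\C\setminus\{0,1\}$, whose Euler characteristic is
$(-1)^{m-1}(m-1)!$. Therefore $\chi(\Phi_m)=(-1)^{m-1}$.

The space $C_m/\C^*$ is the quotient of $\Phi_m$ by the rotation $\gamma$
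through $2\pi/m$. Parallel transport lifts $\gamma$ to the local system, with
$\gamma^{mM}=1$. So the contribution of our stratum is the average over
$s\bmod mM$ of the Lefschetz numbers of $\gamma^s$ on the compactly supported
cohomology of $\Phi_m$.

Put $e=\gcd(s,m)$, $r=m/e$ and $j=s/e$. The fixed points of $\gamma^s$ are the
unions of $e$ regular $r$-gons. Taking $r$-th powers and rescaling identifies
the fixed set with $\Phi_e$. Since $\gamma$ has finite order, the Lefschetz
number is $(-1)^{e-1}$ times the trace on the fiber at one fixed point. Only
those summands of the fiber contribute in which all vertices of a polygon carry
the same $\Lambda_q$. The polygon then has weight $(-t)^{qr}$, and the cyclic
permutation of its vertices has sign $(-1)^{q(r-1)}$. Together these give
$(-t^r)^q$. By Lemma \ref{trace} the Lefschetz number is
$$(-1)^{e-1}\,\Psi_{r,j}\big((D(t^r)-1)^e\big)\,D(t).$$
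We divide by $mM=erM$. For fixed $r$ and $j$ the sum over $e\geq1$ is the
logarithmic series, and we obtain (\ref{rot}).
\end{proof}

\section{Zeros and the Expansion at Infinity}

\begin{prop}\label{zeros}
For every character $\omega$ all zeros of $\omega(D)$ are roots of unity.
\end{prop}

\begin{proof}
By Lemma \ref{rational} the functions $\omega(D)$ are holomorphic in the open
unit disc. Assume that one of them has a zero there. Choose a zero $t_0$ of
least modulus $\rho$, taken over all $\omega$. On every closed disc of radius
less than $\sqrt\rho$ we have $\log D(t^r)=O(|t|^r)$, uniformly in $r\geq2$. So
the terms of (\ref{rot}) with $r\geq2$ have a holomorphic sum for
$|t|<\sqrt\rho$. Hence the sum of the terms with $r=1$ extends holomorphically
to this disc.

For $r=1$ take $k=1$ and $l=0$. Then $AD=\alpha^jD$ by (\ref{twist}), so
$$\Psi_{1,j}(\log D)D=A^{-1}\alpha^j(D\log D).$$
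Both $A$ and $\alpha$ are unitary and fix $1\in R$. Taking the scalar product
with $1$ we see that
$$\langle D\log D,1\rangle=\sum_\omega w_\omega\,\omega(D)\log\omega(D)$$
extends holomorphically to $|t|<\sqrt\rho$. Let $m_\omega\geq0$ be the order of
$\omega(D)$ at $t_0$. Continuation around $t_0$ adds
$2\pi i\sum w_\omega m_\omega\,\omega(D)$, so this function vanishes
identically. But at $t=0$ the sum is $\sum w_\omega m_\omega>0$, a
contradiction.

Thus the polynomials $\omega(P)\in\OO[t]$, which have constant term $1$, have no
zeros in the open unit disc. They are permuted by the Galois group. So their
reciprocal roots are algebraic integers with all conjugates of modulus at most
$1$. By Kronecker's theorem these are roots of unity.
\end{proof}

A one-dimensional Yetter-Drinfeld module is given by a central element
$z\in G$, its degree, and a homomorphism $\chi:G\to\C^*$.

\begin{prop}\label{leading}
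All rational functions $\omega(D)$ have the same degree $\delta$. The leading
coefficient of $P$ is $\pm[X]$ for a one-dimensional module $X=(z,\chi)$, and
$\chi(g)z$ acts as the identity on $V_g$ for every $g$.
\end{prop}

\begin{proof}
The leading coefficient of $\omega(P)$ is a root of unity. So characters that
are congruent modulo a maximal ideal of $\OO$ give the same degree. Let $I$ be
the set of all characters giving one particular degree that occurs. The kernels
in $R_\Z\tensor\OO$ of a character in $I$ and of a character outside $I$ are then
comaximal. Hence the idempotent $e_I\in R$ belonging to $I$ lies in
$R_\Z\tensor\OO$. So the rational number
$\langle e_I,1\rangle=\sum_{\omega\in I}w_\omega\in(0,1]$ is an algebraic integer.
It equals $1$, and $I$ contains all characters.

Therefore the leading coefficient $u\in R_\Z$ of $P$ satisfies $|\omega(u)|=1$ for
all $\omega$. By (\ref{planch}) we get $\langle u,u\rangle=1$, so $u=\pm[X]$ with
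$X$ simple. The dimension is a character, so $\dim X=1$.

Each $\omega(D)$ is a product of factors $(1-\zeta t)^{\pm1}$ with $|\zeta|=1$,
and $\omega(D)=1-\omega[V]t+\ldots$. Since
$1-\zeta t=-\zeta t(1-\bar\zeta t^{-1})$, the expansion at infinity begins with
$$D=\pm t^\delta\big([X]-[X\tensor V^*]t^{-1}+\ldots\big).$$
By (\ref{twist}) we have the identity of rational functions $D(g,gh)=D(g,ah)$.
It passes to the coefficients of this expansion. Setting $h=a$ we find
$\theta=a$ on $X$ and on $X\tensor V^*$. The first statement says
$\chi(z)=\chi(a)$. The second says that $zg^{-1}$ acts as $a$ on
$X\tensor(V_g)^*$. As $g^{-1}$ acts as $a$ on $(V_g)^*$, it follows that
$\chi(g)^{-1}z$ is the identity on $(V_g)^*$. Dualizing gives the claim.
\end{proof}

Let $\mu\in\Z$ be the order of vanishing of $D_a$ at $t=1$. Write
$-tD'/D=\sum_{e\geq1}p_et^e$. By Proposition \ref{zeros} the $p_e\in R$ are
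bounded. Substituting $\log D=-\sum p_et^e/e$ in (\ref{rot}) we get
\begin{equation}\label{J}
tD'(t)=\sum_{n\geq1}t^nJ_nD(t),\qquad
J_n:=-\frac1{nM}\sum_{s\bmod nM}\Psi_{n/e,\,s/e}(p_e),
\end{equation}
where $e=\gcd(s,n)$ in each summand.

\begin{lma}\label{limit}
Let $N=\operatorname{lcm}(1,\ldots,\nu)$ and let $\nu\to\infty$. Then
$J_{N+m}\to J_m$ for every $m\geq1$, and $J_N[X]\to-\mu[X]$.
\end{lma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{thm}\label{power}
$D_a(t)=(1-t)^\mu$.
\end{thm}

\begin{proof}
Write $P=\sum_{i=0}^\kappa P_it^i$ with $P_\kappa=\pm[X]$, and
$-tQ'/Q=\sum_{n\geq1}q_nt^n$. For $N$ as in Lemma \ref{limit} and large $\nu$ we
have $q_{N+n}=q_n$ and $q_N=\deg Q$. Multiplying (\ref{J}) by $Q$ gives
$$tP'+\sum_{n\geq1}q_nt^nP=\sum_{n\geq1}t^nJ_nP.$$
The coefficients of $t^\kappa$ and of $t^{N+\kappa}$ are
\begin{align*}
\kappa P_\kappa+\sum_{i<\kappa}q_{\kappa-i}P_i&=\sum_{i<\kappa}J_{\kappa-i}P_i,\\
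(\deg Q)P_\kappa+\sum_{i<\kappa}q_{\kappa-i}P_i
&=J_NP_\kappa+\sum_{i<\kappa}J_{N+\kappa-i}P_i.
\end{align*}
We subtract and let $\nu\to\infty$. By Lemma \ref{limit} this yields
$\mu=\kappa-\deg Q=\delta$. So $(1-t)^{-\mu}D_a$ is a rational function of
degree $0$. It is regular at $1$, and by Lemma \ref{rational} it has no other
poles in $\C$. Hence it is constant, equal to its value $1$ at $t=0$.
\end{proof}

\section{Koszul Nichols Algebras}

\begin{thm}\label{main}
Let $V$ be a finite-dimensional complex Yetter-Drinfeld module over a finite
group. Then $\B(V)$ is Koszul if and only if $\tau^2=\id$ on $V\tensor V$.
\end{thm}

\begin{proof}
If $\tau^2=\id$ then $\B(V)$ is the symmetric algebra of an involutive
braiding. This algebra is Koszul in characteristic zero \cite{G,AS}.

Conversely let $\B(V)$ be Koszul. Let $V_\pm$ be the eigenspaces of $a$, of
dimensions $d_\pm$. The coefficients of $t$ and $t^2$ in Theorem \ref{power}
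give
\begin{equation}\label{two}
\mu=d_+-d_-,\qquad\Tr(a|\Lambda_2)=\mu(\mu-1)/2.
\end{equation}

First let $V=V_\varepsilon$ with $\varepsilon=\pm1$, of dimension $d$. By
(\ref{two}) the eigenvalue $-1$ of $\tau$ has multiplicity
$(d^2-\varepsilon d)/2$. On the other hand
$\Tr(\tau)=\sum_g\Tr(g|V_g)=\varepsilon d$. So the remaining
$(d^2+\varepsilon d)/2$ eigenvalues have the sum $(d^2+\varepsilon d)/2$. Since
$\tau$ is unitary they are all equal to $1$, and $\tau^2=\id$.

In general this applies to $V_+$ and to $V_-$ by Lemma \ref{retract}. Let $d'$
be the dimension of the part of $\Lambda_2$ in
$V_+\tensor V_-\oplus V_-\tensor V_+$. Then (\ref{two}) reads
$$\frac{d_+^2-d_+}2+\frac{d_-^2+d_-}2-d'=\frac{(d_+-d_-)(d_+-d_--1)}2,$$
so $d'=d_+d_-$. As $\tau$ interchanges the two summands, $d'$ is the dimension
of $\Ker(\tau^2-1)$ on $V_+\tensor V_-$. Hence $\tau^2=\id$ on both of them.
\end{proof}

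In the notation of \cite{P} the condition reads $V^2(-1)=V\tensor V$. Then
$V^n(\zeta)=0$ whenever $\zeta^2\neq1$, so none of the brackets with $n\geq3$ is
present.

\begin{cor}
Let $k$ be an algebraically closed field whose characteristic does not divide
$2|G|$, and let $V$ be a Yetter-Drinfeld module over $kG$. If $\B(V)$ is Koszul
then $\tau^2=\id$.
\end{cor}

\begin{proof}
In characteristic zero $V$ is defined over a number field, and Theorem
\ref{main} applies. In positive characteristic $V$ is, up to extension of the
residue field, the reduction of a Yetter-Drinfeld lattice $\tilde V$ over a
discrete valuation ring in a number field $F$. The order of $\tau$ divides
$2|G|$, so $\Ker(1+\tau)$ commutes with reduction. Let $E$ be the quadratic
algebra on $\tilde V$ with these relations. In every degree
$$\dim\B(V)\leq\dim\B(\tilde V_F)\leq\dim E_F\leq\dim E_k=\dim\B(V).$$
So $E$ is flat and $E_F=\B(\tilde V_F)$. By semicontinuity of the homology of
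the bar complex, $E_F$ is Koszul. Hence $\tau^2=\id$ on $\tilde V$ and on $V$.
\end{proof}

Let $C\subseteq G$ be stable under conjugation. The braid group acts on $C^n$ by
$(c,c')\mapsto(cc'c^{-1},c)$. This defines the Hurwitz covering of the space of
configurations of $n$ distinct points in $\C$; see \cite{KS,Ch} for its
relation to Nichols algebras. Let $H_n$ be the normalization of $Y_n$ in this
covering.

\begin{cor}
The varieties $H_n$ are rational homology manifolds for all $n$ if and only if
the elements of $C$ commute pairwise.
\end{cor}

\begin{proof}
Let $V$ have the basis $x_c$, $c\in C$. It is a Yetter-Drinfeld module over
$G\times\{\pm1\}$, where $x_c$ has degree $(c,-1)$ and
$(g,\varepsilon)x_c=\varepsilon x_{gcg^{-1}}$. Then $L_n$ is the permutation
module on $C^n$. Since $H_n\to Y_n$ is finite, $\F_n$ is the direct image of the
intersection cohomology complex of $H_n$. A normal variety is a rational
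homology manifold if and only if this complex is a sheaf. By (\ref{ks}) this
holds for all $n$ if and only if $\B(V)$ is Koszul. Finally $\tau^2=\id$ means
that the elements of $C$ commute.
\end{proof}

\begin{eg}
Let $C$ be the class of transpositions in $S_3$. Then $\B(V)$ is the quadratic
Fomin-Kirillov algebra of dimension $12$. Its quadratic dual, studied in
\cite{R,WZ}, has dimensions $1,3,5,6,6,\ldots$, which count the braid orbits in
$C^n$. Thus
$$D_a(t)=\frac{(1+t)(1+t+t^2)}{1-t}.$$
All zeros are roots of unity, as Proposition \ref{zeros} would require. But the
degree is $2$, while the order at $t=1$ is $-1$. So it is the expansion at
infinity that detects the failure of the Koszul property here.
\end{eg}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{trace}]
Close $\beta$ in a solid torus and let $U$ be the complement of a tubular
neighborhood of the resulting link. Let $(\mu_\infty,\lambda_\infty)$ be meridian
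and longitude of the outer boundary torus, which contains the base point. Let
$(\mu_0,\lambda_0)$ belong to the core and $(\mu_i,\lambda_i)$ to the component
swept out by the $i$-th polygon. Longitudes are taken in the blackboard
framing. Orientations are chosen so that a full turn of two strands acts as
$\tau^2$. (The opposite convention replaces $j$ by $-j$, which does not affect
(\ref{rot}).)

We use the usual description of traces of braids on Yetter-Drinfeld modules, as
in \cite{FY}. Decompose the tensor product according to the degrees of its
factors. At each crossing the degree of the upper strand acts on the lower
strand. By the Wirtinger presentation the summands of total degree $g$
preserved by $h\beta$ correspond to the homomorphisms $\varphi:\pi_1(U)\to G$
with $\varphi(\mu_\infty)=g$ and $\varphi(\lambda_\infty)=h$. The operators met in
going once around a component multiply to the image of its longitude. So the
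trace on the summand is
\begin{equation}\label{block}
[Z](\varphi\mu_0,\varphi\lambda_0)\prod_{i=1}^e[X_i](\varphi\mu_i,\varphi\lambda_i).
\end{equation}

The rotation defines a free circle action on $U$. Its orbit space $\Sigma$ is an
annulus with $e$ holes, and $U\cong S^1\times\Sigma$. The class $f$ of an orbit
is central in $\pi_1(U)$, and
$$f=\mu_\infty^j\lambda_\infty^r=\mu_0^j\lambda_0^r=\mu_i^j\lambda_i
\qquad(1\leq i\leq e).$$
Take integers $k,l$ with $kr-lj=1$. Choose a section over $\Sigma$ whose inner
boundary curves are $c:=\mu_0^k\lambda_0^l$ and $\mu_1,\ldots,\mu_e$. Its outer
boundary is $\mu_\infty^k\lambda_\infty^lf^m$ for some $m$. In $H_1(U)$ we have
$$\mu_\infty=\mu_0+r\sum_{i=1}^e\mu_i,\qquad
\lambda_0=\lambda_\infty+j\sum_{i=1}^e\mu_i.$$
So $c+\sum_{i=1}^e\mu_i=k\mu_\infty+l\lambda_\infty$, and $m=0$. Thus, for
suitable connecting paths, $\pi_1(U)$ is the direct product of
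$\langle f\rangle$ and the free group on $c,\mu_1,\ldots,\mu_e$, with
$c\mu_1\cdots\mu_e=\mu_\infty^k\lambda_\infty^l$.

Hence $\varphi(f)=g^jh^r$, and $\varphi$ is given by an arbitrary choice of
$e+1$ elements of $C(g^jh^r)$ with product $g^kh^l$. We insert
$$\mu_0=c^rf^{-l},\qquad\lambda_0=c^{-j}f^k,\qquad\lambda_i=f\mu_i^{-j}$$
in (\ref{block}) and sum over these choices. The result is the value of
$u_1\cdots u_e\cdot A[Z]$ at $(g^kh^l,g^jh^r)$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
Each $J_n$ is an average of uniformly bounded operators. So we may neglect a
set of residues $s$ whose proportion tends to $0$.

Let $m\geq1$ and $n=N+m=mn'$. For large $\nu$ the number $n'-1=N/m$ is divisible
by $M$ and by all primes up to $\nu$. By Chebyshev's estimate $\log N=O(\nu)$, so
$n'$ has $O(\nu/\log\nu)$ prime factors, all greater than $\nu$. The proportion
of $s$ not prime to $n'$ is therefore $O(1/\log\nu)$. For every other $s$ we have
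$e=\gcd(s,n)=\gcd(s,m)$ and $n/e\equiv m/e\pmod M$. So the summand of $J_n$ at
$s$ equals the summand of $J_m$ at $s$. The latter has period $mM$ in $s$. Hence
$J_{N+m}\to J_m$.

Now let $n=N$, and put $e=\gcd(s,N)$, $r=N/e$, $j=s/e$. If $M$ does not divide
$r$ then $s$ is divisible by a high power of a prime factor of $M$, with exponent
tending to infinity with $\nu$. So we may assume $M\mid r$. Then $j$ is
invertible modulo $M$, and in particular odd. Take $k=0$ and
$l\equiv-j^{-1}$. We get $A[X](c,f)=\chi(c)^{-j}$ if $f=z^j$, and $A[X](c,f)=0$
otherwise. It follows that
$$\Psi_{r,j}(p_e)[X]=\omega(p_e)[X],\qquad
\omega(u):=\sum_{y\in G}u(y,z^ja)\chi(y)^j.$$
Here $\omega$ is a character of $R$. By Proposition \ref{leading} the operator
$\chi(y)z$ is the identity on the part of degree $y$ of every $V^q$. So
$\omega(D)=D_a$, independently of $j$.

Write $D_a=\prod_\zeta(1-\zeta t)^{n_\zeta}$, so that $n_1=\mu$. Then
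$\omega(p_e)=\sum n_\zeta\zeta^e$. Since $D_a$ has integral coefficients,
$n_\zeta$ depends only on the order of $\zeta$. For large $\nu$ all these orders
divide $N$, so $\sum n_\zeta\zeta^e=\sum n_\zeta\zeta^s$. The average of this
over $s\bmod NM$ is $n_1=\mu$. Thus $J_N[X]\to-\mu[X]$.
\end{proof}

\end{document}
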